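\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
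\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\scrL}{\mathscr L}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\title{Phantom without a Braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The derived category of the moduli space of stable rank-$2$ bundles with
fixed odd determinant on a curve decomposes into derived categories of
symmetric powers of the curve, with no phantom left over. This conjecture
of Narasimhan and of Belmans--Galkin--Mukhopadhyay was settled by Tevelev,
building on his work with Torres. We give a short proof of the whole
statement, without stable pairs or mutations. Fullness comes from the
isomorphism $\bigwedge^nW\simeq\bigwedge^{r-n}W^*\otimes\det W$ for Picard
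bundles $W$ of rank $r$, applied twice.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge2$ and a line
bundle $\Lambda$ of odd degree on it. Stable rank-$2$ bundles with
determinant $\Lambda$ form a smooth Fano variety $N$ with
$\Pic N=\mathbb Z\theta$ and $\omega_N=\theta^{-2}$. Its Poincar\'e bundle
$\cE$ can be chosen so that $\det\cE=\Lambda\boxtimes\theta$ \cite{Ra}.
Put $C_n=\Sym^nC$. Pushing $\cE\boxtimes\dots\boxtimes\cE$ forward from
$C^n\times N$ to $C_n\times N$ and taking $S_n$-invariants gives the tensor
bundle $\cE^{\boxtimes n}$ of \cite{LN,TT}. Taking anti-invariants gives the
sign bundle $\bar\cE^{\boxtimes n}$. In the next statement, a kernel stands
for the image of its Fourier--Mukai functor.

\begin{theorem}\label{main}
The kernel $\cE^{\boxtimes n}$ defines a fully faithful functor
$D^b(C_n)\to D^b(N)$ for $0\le n\le g-1$, and there is a semiorthogonal
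decomposition
\begin{align*}
D^b(N)=\Bigl\langle
&\bigl\langle\theta^{1-g+k}\otimes\cE^{\boxtimes g-2-2k}\bigr\rangle_k,\
\bigl\langle\theta^{2-g+k}\otimes\cE^{\boxtimes g-3-2k}\bigr\rangle_k,\\
&\bigl\langle\theta^{2-g+k}\otimes\cE^{\boxtimes g-2-2k}\bigr\rangle_k,\
\bigl\langle\theta^{2-g+k}\otimes\cE^{\boxtimes g-1-2k}\bigr\rangle_k
\Bigr\rangle.
\end{align*}
In each of the four mega-blocks, $k$ runs in decreasing order through the
nonnegative integers for which the tensor exponent is nonnegative.
Thus $D^b(C_n)$ occurs twice for $n\le g-2$ and once for $n=g-1$.
\end{theorem}

A decomposition with these blocks was predicted by Narasimhan and by
Belmans, Galkin and Mukhopadhyay \cite{BGM}. Semiorthogonality is due to
Tevelev and Torres \cite{TT}, who used stable pairs. Xu and Yau \cite{XY}
gave an independent approach through loop groups; see \cite{LM,Xu} for
higher rank. Fullness was proved by Tevelev \cite{Tev}, who carries the
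Beilinson collection on $\bP^{3g-3}$ through the Thaddeus flips and a long
sequence of mutations. We prove both halves of the theorem and use no
result of these papers.

Our proof of fullness does not leave $N$. For $n\ge0$ and
$\ell\equiv n\pmod2$, let
\[
\Phi_n^\ell,\ \bar\Phi_n^\ell:D^b(C_n)\longrightarrow D^b(N)
\]
be the functors with kernels $\theta^{(\ell-n)/2}\otimes\cE^{\boxtimes n}$
and $\theta^{(\ell-n)/2}\otimes\bar\cE^{\boxtimes n}$. We call $\ell$ the
\emph{level}. Let $\cB_n^\ell$ be the triangulated subcategory generated by
the images of $\Phi_n^\ell,\Phi_{n-2}^\ell,\Phi_{n-4}^\ell,\dots$.
For $n<0$ these functors and categories are zero by convention.
The four mega-blocks are
\begin{equation}\label{four}
\cB_{g-2}^{-g},\qquad\cB_{g-3}^{1-g},\qquad
\cB_{g-2}^{2-g},\qquad\cB_{g-1}^{3-g}.
\end{equation}

The functor $\Phi_n^\ell$ sends suitable line bundles to twists of exterior
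powers of Picard bundles $W$. The isomorphism
$\bigwedge^nW\simeq\bigwedge^{r-n}W^*\otimes\det W$ raises their level by
one and turns tensor bundles into sign bundles. We filter the sign bundle
by tensor bundles and apply the same isomorphism again to the pieces whose
exponent exceeds $n$. They all land at exponent $2g-2-n$. So $\cB_n^\ell$ is
controlled by
\[
\cB_{n-2}^\ell,\qquad\cB_{n-1}^{\ell\pm1},\qquad\cB_{2g-2-n}^{\ell\pm2}.
\]
Passing back and forth between the two middle levels of \eqref{four}, we
reach every exponent on these levels, and then every sufficiently negative
power of $\theta$.

This argument fills Sections~\ref{shuttle} and~\ref{unravel} and is, to our
knowledge, new. It is a categorical counterpart of the Mumford relations
\cite{AB,Ki}, which say that the Chern classes of a Picard bundle vanish
above its rank. The reflection $n\mapsto2g-2-n$ was suggested by Toda's
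decomposition of $D^b(C_n)$ \cite{To}, which we do not need.

Sections~\ref{hecke} and~\ref{matched} prove semiorthogonality. There we
follow the plan of \cite{XY}: compute on the stack of all bundles, then
compare cohomological amplitude with codimension of support. Loop groups
and current algebras are replaced by a Hecke correspondence and a
calculation at generic points.

\subsection*{Notation and conventions}
Functors between derived categories are derived, and $(-)^\vee$ is the
derived dual. Twisting $\cE$ by a line bundle from $C$ does not change the
images of our functors, so we assume $\deg\Lambda=1$.

For a variety $X$, let $\pi:C\times X\to X$ be the projection and
$\tau:C^n\times X\to C_n\times X$ the quotient map. A vector bundle $F$ on
$C\times X$ gives an $S_n$-equivariant bundle
$\hat F^{\boxtimes n}=F\boxtimes\dots\boxtimes F$ on $C^n\times X$. The
invariant and anti-invariant summands of $\tau_*\hat F^{\boxtimes n}$ are
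the vector bundles $F^{\boxtimes n}$ and $\bar F^{\boxtimes n}$. If $L$ is a
line bundle, then $\tau^*L^{\boxtimes n}=\hat L^{\boxtimes n}$, so twisting
$F$ by $L$ twists both summands by $L^{\boxtimes n}$.

The line bundle $\scrL_n=\bar\cO_C^{\boxtimes n}$ is locally generated by
the Vandermonde determinant. Hence
$\omega_\tau\simeq\tau^*\scrL_n^{-1}\otimes\sgn$, and duality for $\tau$
gives
$(F^{\boxtimes n})^*\simeq\overline{F^*}{}^{\boxtimes n}\otimes\scrL_n^{-1}$.
Since $\cE^*\simeq\cE\otimes(\Lambda\boxtimes\theta)^{-1}$, Serre duality on
$C_n$ yields
\begin{equation}\label{dual}
\Phi_n^\ell(G)^\vee\simeq\bar\Phi_n^{-\ell}(G^\vee\otimes A_n)[n],
\qquad A_n=\omega_{C_n}\otimes(\Lambda^{\boxtimes n}\otimes\scrL_n)^{-1}.
\end{equation}

By \cite{DN}, $\theta^{-1}\simeq\det R\pi_*(\cE\otimes F)$ for any rank-$2$
bundle $F$ on $C$ such that $\chi(E\otimes F)=0$ for $E\in N$. Given a line
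bundle $L$ on $C$, put $\chi=\chi(E\otimes L)$ and take
$F=L\oplus L(-\chi x)$ with $x\in C$. Since $\det\cE_x\simeq\theta$, we get
\begin{equation}\label{det}
\det R\pi_*(\cE\otimes L)\simeq\theta^{(\chi-1)/2}.
\end{equation}

\section{Mumford Shuttle}\label{shuttle}

We say that $T\in D^b(N)$ \emph{kills} an object $Y$ if
$R\Gamma(N,T\otimes Y)=0$. The objects killed by $T$ form a triangulated
subcategory. This section proves the following theorem, with one lemma
postponed to Section~\ref{unravel}.

\begin{theorem}\label{full}
If $T\in D^b(N)$ kills the four categories \eqref{four}, then $T=0$.
\end{theorem}

The theorem follows by repeating a single step.

\begin{proposition}\label{step}
Let $n\ge0$, $\ell\equiv n\pmod2$ and $\epsilon=\pm1$. If $T$ kills
$\cB_{n-2}^\ell$, $\cB_{n-1}^{\ell+\epsilon}$ and
$\cB_{2g-2-n}^{\ell+2\epsilon}$, then $T$ kills $\cB_n^\ell$.
\end{proposition}

We will use a standard consequence of Serre duality and Serre's theorems on
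ample line bundles. If $H$ is ample on a smooth projective variety $X$ and
$T'\in D^b(X)$, then
\begin{equation}\label{ample}
R\Gamma(X,T'\otimes H^e)=0\ \text{ for all }e\ll0
\quad\Longrightarrow\quad T'=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{full}]
Let $\ell(n)\in\{1-g,2-g\}$ have the parity of $n$. We show by induction
that $T$ kills $\cB_n^{\ell(n)}$ for all $n$. For $n\le g-2$ this is part of
the hypothesis. For $n\ge g-1$, apply Proposition~\ref{step} with
$\ell=\ell(n)$ and $\ell+\epsilon=\ell(n-1)$. The first two categories are
killed by induction. If $\ell=1-g$, the third is
$\cB_{2g-2-n}^{3-g}\subset\cB_{g-1}^{3-g}$. If $\ell=2-g$, then $n\ge g$ and
the third is $\cB_{2g-2-n}^{-g}\subset\cB_{g-2}^{-g}$. In both cases it is
killed by hypothesis.

Thus $T$ kills everything on two consecutive levels. By
Proposition~\ref{step} with $\epsilon=1$, it kills everything on all lower
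levels. In particular it kills $\theta^e\in\cB_0^{2e}$ for $e\ll0$, and
\eqref{ample} gives $T=0$.
\end{proof}

The next lemma is the only point in this section where stability enters.

\begin{lemma}\label{exchange}
Let $L$ be a line bundle of degree $e<0$ on $C$ and let $n\ge0$. Put
$L'=\omega_C\otimes\Lambda^{-1}\otimes L^{-1}$ and $n'=2g-3-2e-n$. Then
\[
\Phi_n^\ell(L^{\boxtimes n})[n]\simeq
\bar\Phi_{n'}^{\ell+1}(L'^{\boxtimes n'}),
\]
where the right side is zero if $n'<0$.
\end{lemma}

\begin{proof}
For $E\in N$, the bundle $E\otimes L$ is stable of negative degree and has
no sections. So $R\pi_*(\cE\otimes L)=W[-1]$ for a vector bundle $W$ of rank
$r=2g-3-2e=n+n'$. By \eqref{det}, $\det W\simeq\theta^{(r+1)/2}$. By Serre
duality, $R\pi_*(\cE\otimes L')\simeq W^*\otimes\theta$. The K\"unneth
formula, with its sign rule, gives
\[
\Phi_n^\ell(L^{\boxtimes n})[n]\simeq\theta^{(\ell-n)/2}\otimes\ext nW,
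\qquad
\bar\Phi_{n'}^{\ell+1}(L'^{\boxtimes n'})\simeq
\theta^{(\ell+1+n')/2}\otimes\ext{n'}W^*.
\]
These agree because $\bigwedge^nW\simeq\bigwedge^{n'}W^*\otimes\det W$.
\end{proof}

To apply Lemma~\ref{exchange} a second time, we must return from sign
bundles to tensor bundles. For $n=j+2p$, consider the finite map
\[
\mu:C_j\times C_p\longrightarrow C_n,\qquad(D,D')\longmapsto D+2D',
\]
and the divisor $\Gamma\subset C_j\times C_p$ where $D$ meets $D'$. Its
local equation is the resultant. The following lemma is proved in
Section~\ref{unravel}.

\begin{lemma}\label{filtration}
The bundle $\bar\cE^{\boxtimes n}$ has a filtration by coherent subsheaves
whose successive quotients, indexed by $j,p\ge0$ with $j+2p=n$, are
\[
\cG_p=(\mu\times1_N)_*\Bigl(\cE^{\boxtimes j}\otimes\scrL_j\otimes
(\det\cE)^{\boxtimes p}\otimes\scrL_p^2\otimes\cO(-\Gamma)\Bigr).
\]
\end{lemma}

\begin{definition}
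Fix $x_0\in C$. Let $H=\cO_C(x_0)^{\boxtimes n}$, an ample line bundle on
$C_n$, and let $\alpha:C_n\to\Pic^nC$ be the Abel--Jacobi map. An object of
$D^b(C_n)$ has \emph{type} $e$ if it is isomorphic to
$H^e\otimes\alpha^*M$ for some $M\in D^b(\Pic^nC)$.
\end{definition}

\begin{corollary}\label{pieces}
\leavevmode
\begin{enumerate}
\item[(a)] The images of $\bar\Phi_n^\ell,\bar\Phi_{n-2}^\ell,\dots$ also
generate $\cB_n^\ell$, and $(\cB_n^\ell)^\vee=\cB_n^{-\ell}$.
\item[(b)] For a line bundle $L$ on $C$, the object
$\bar\Phi_n^\ell(L^{\boxtimes n})$ is an iterated extension of objects
$\Phi_j^\ell(G_j)$, $j=n,n-2,\dots$, where $G_j$ has type
$\deg L+1-g-(n+j)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $(\det\cE)^{\boxtimes p}=\Lambda^{\boxtimes p}\boxtimes\theta^p$.
So, by Lemma~\ref{filtration}, any $\bar\Phi_n^\ell(G)$ is an iterated
extension of the objects $\Phi_j^\ell(G_j)$ with
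\[
G_j=\scrL_j\otimes R\pr_{1*}\bigl(\mu^*G\otimes
\pr_2^*(\Lambda^{\boxtimes p}\otimes\scrL_p^2)\otimes\cO(-\Gamma)\bigr).
\]
As $G_n=G\otimes\scrL_n$, the first claim of (a) follows by induction on
$n$. The second then follows from \eqref{dual}.

In (b) we have $\mu^*G=L^{\boxtimes j}\boxtimes(L^2)^{\boxtimes p}$. Let
$\cD\subset C\times C_j$ be the universal divisor. Then
$\cO(\cD)\otimes H^{-1}$ is the pullback of the Poincar\'e line bundle on
$C\times\Pic^jC$ normalized at $x_0$. This has three consequences.
\begin{itemize}
\item For $y\in C$, the bundle
$\cO_C(y)^{\boxtimes j}=\cO(\cD)|_{\{y\}\times C_j}$ has type $1$. Hence
$L^{\boxtimes j}$ has type $\deg L$.
\item The Vandermonde determinant identifies $\scrL_j$ with
$\det\pi_*\cO_{\cD}$, which is $(\det R\pi_*\cO(-\cD))^{-1}$. A line bundle
of degree $-j$ has Euler characteristic $1-g-j$, so $\scrL_j$ has type
$1-g-j$.
\item The bundle $\cO(-\Gamma)=\cO(-\cD)^{\boxtimes p}$ is the product of
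$\pr_1^*H^{-p}$ and a pullback from $\Pic^jC\times C_p$.
\end{itemize}
By base change for the projection $\Pic^jC\times C_p\to\Pic^jC$, the object
$G_j$ has type $\deg L+1-g-j-p$. Finally, $j+p=(n+j)/2$.
\end{proof}

\begin{lemma}\label{test}
Let $\Phi:D^b(C_n)\to D^b(N)$ be a Fourier--Mukai functor.
\begin{enumerate}
\item[(a)] If $T$ kills $\Phi(L^{\boxtimes n})$ for all $L$ of negative
degree, then $T$ kills the image of $\Phi$.
\item[(b)] If $T$ kills $\Phi(L^{\boxtimes n})$ for all $L$ of degree $e$,
then $T$ kills $\Phi(G)$ for all $G$ of type $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. By the projection formula, there
is $T'\in D^b(C_n)$ with
$R\Gamma(N,T\otimes\Phi(G))\simeq R\Gamma(C_n,T'\otimes G)$ for all $G$.
So (a) follows from \eqref{ample}.

The map $A\mapsto A^{\boxtimes n}$ from $\Pic^0C$ to $\Pic^0C_n$ is an
injective homomorphism of abelian varieties of dimension $g$, hence is onto.
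The hypothesis of (b) therefore implies that
$R\alpha_*(T'\otimes H^e)\otimes P$ has no cohomology for every
algebraically trivial line bundle $P$ on $\Pic^nC$. The Fourier transform of
$R\alpha_*(T'\otimes H^e)$ thus has zero derived fibers. On an abelian
variety this transform is an equivalence \cite[Theorem~2.2]{Mu}, so
$R\alpha_*(T'\otimes H^e)=0$. The projection formula gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
By Serre duality, $T$ kills $Y$ if and only if $T^\vee\otimes\omega_N$ kills
$Y^\vee$. In view of Corollary~\ref{pieces}(a), we may therefore assume
$\epsilon=1$. By Lemma~\ref{test}(a), it suffices to show that $T$ kills
$\Phi_n^\ell(L^{\boxtimes n})$ whenever $e=\deg L<0$.

By Lemma~\ref{exchange} and Corollary~\ref{pieces}(b), a shift of this
object is an iterated extension of objects $\Phi_j^{\ell+1}(G_j)$. Here
$j\equiv n+1\pmod2$, and $G_j$ has type
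\[
e_j=(2g-3-e)+1-g-\frac{(2g-3-2e-n)+j}2=\frac{n-j-1}2.
\]
If $j<n$, then $\Phi_j^{\ell+1}(G_j)$ lies in $\cB_{n-1}^{\ell+1}$ and is
killed. If $j>n$, then $e_j<0$, so Lemma~\ref{exchange} applies to every
line bundle $A$ of degree $e_j$. Since
\[
2g-3-2e_j-j=2g-2-n,
\]
it places $\Phi_j^{\ell+1}(A^{\boxtimes j})$ in the image of
$\bar\Phi_{2g-2-n}^{\ell+2}$. This image lies in $\cB_{2g-2-n}^{\ell+2}$ and
is killed by $T$. By Lemma~\ref{test}(b), $T$ kills $\Phi_j^{\ell+1}(G_j)$.
\end{proof}

\section{Unraveling the sign bundle}\label{unravel}

Here we prove Lemma~\ref{filtration} by restricting sections to smaller and
smaller diagonals. Filtrations of this kind were used by Feigin and
Stoyanovsky \cite{FS} to compute characters of representations of current
algebras.

\begin{proof}[Proof of Lemma~\ref{filtration}]
A local section $s$ of $\bar\cE^{\boxtimes n}$ is a skew-symmetric section
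of $\hat\cE^{\boxtimes n}$. For $n=j+2p$, put
\[
\rho_p(s)=s(x_1,\dots,x_j,y_1,y_1,\dots,y_p,y_p),\qquad F_p=\ker\rho_p,
\]
and let $F_p=\bar\cE^{\boxtimes n}$ for $2p>n$. Then
$0=F_0\subset F_1\subset\cdots$.

\smallskip\noindent\textit{The map $\rho_p$ embeds $F_{p+1}/F_p$ in $\cG_p$.}
Since $s$ is skew, $\rho_p(s)$ takes values in
$\bigotimes_a\cE_{x_a}\otimes\bigotimes_b\det\cE_{y_b}$. It is skew in the
$x_a$ and symmetric in the $y_b$. Since $\bigwedge^3\cE=0$, the section $s$
vanishes wherever three of its arguments coincide. So $\rho_p(s)$ vanishes
along $x_a=y_b$ and along $y_b=y_{b'}$, in the second case to order at least
two by symmetry. If $s\in F_{p+1}$, then $\rho_p(s)$ also vanishes along
$x_a=x_{a'}$. In a local coordinate it is then the product of
\[
\delta=\prod_{a<a'}(x_a-x_{a'})\ \prod_{a,b}(x_a-y_b)\
\prod_{b<b'}(y_b-y_{b'})^2
\]
and an $(S_j\times S_p)$-invariant section. The three factors of $\delta$
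are local generators of $\scrL_j$, $\cO(-\Gamma)$ and $\scrL_p^2$. Such
products are therefore exactly the sections of $\cG_p$.

\smallskip\noindent\textit{These embeddings are onto.}
This can be checked locally in the analytic topology on $C_n\times N$.
Surround the points of a given divisor by disjoint discs, embed their union
in $\mathbb A^1$, and trivialize $\cE$ over the product of this union with a
small ball in $N$. We are reduced to the same question for the trivial
bundle with basis $e_1,e_2$ on $\mathbb A^1$, with no parameters.

The sections of the sign bundle now form the space
$\bigwedge^n(\bC[t]e_1\oplus\bC[t]e_2)$, and those of $\cG_p$ form the space
\[
\delta\cdot\Sym^j(\bC[t]e_1\oplus\bC[t]e_2)\otimes
\Sym^p(\bC[t]\,e_1\wedge e_2).
\]
The maps $\rho_p$ preserve the polynomial degree and the numbers $u,v$ of
occurrences of $e_1,e_2$. So it suffices to compare Hilbert series for fixed
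$u,v$ with $u+v=n$. Put $(q)_u=(1-q)\cdots(1-q^u)$. The series of
$\Sym^u\bC[t]$ is $1/(q)_u$, and that of $\bigwedge^u\bC[t]$ is
$q^{\binom u2}/(q)_u$. Moreover,
\[
\deg\delta=\binom j2+jp+p(p-1)=\binom u2+\binom v2+(u-p)(v-p).
\]
The required equality is therefore
\begin{equation}\label{pentagon}
\sum_{p=0}^{\min(u,v)}q^{(u-p)(v-p)}
\frac{(q)_u(q)_v}{(q)_{u-p}(q)_{v-p}(q)_p}=1.
\end{equation}
This is a classical form of the pentagon identity for the quantum
dilogarithm. To prove it, let $q^{-1}$ be the order of a finite field.
Count $u\times v$ matrices of rank $p$ by choosing the kernel, the image and
an element of $GL_p$. The count shows that the $p$-th summand is the
proportion of matrices that have rank $p$. Thus \eqref{pentagon} holds for
infinitely many values of $q$, and hence identically.
\end{proof}

\section{Hecke Stitch}\label{hecke}

We turn to semiorthogonality. This section computes the cohomology groups
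that are needed for it.

\begin{notation}
For a line bundle $\Lambda'$ on $C$, let $\cM_{\Lambda'}$ be the smooth stack
of all rank-$2$ bundles $E$ equipped with an isomorphism
$\det E\simeq\Lambda'$. Let $\cV$ be the universal bundle and
$\lambda=(\det R\pi_*\cV)^{-1}$. For an effective divisor $D=\sum j_xx$, put
\[
\cS_D=\bigotimes_x\Sym^{j_x}\cV_x.
\]
This bundle is self-dual because $\det\cV_x$ is trivial.

The stable locus $\cN\subset\cM_\Lambda$ is a $\mu_2$-gerbe over $N$, so
pullback to $\cN$ preserves cohomology. The pullback of $\cE$ is
$\cV\otimes A$ for a line bundle $A$ on $\cN$ with $A^2\simeq\theta$.
Formula \eqref{det} reads $\lambda^{-1}A^\chi\simeq A^{\chi-1}$. Hence
$A\simeq\lambda$, and on $\cN$ we have $\cE\simeq\cV\otimes\lambda$ and
$\theta\simeq\lambda^2$. In particular, for $c\equiv\deg D\pmod2$ we may
regard $\lambda^{-c}\otimes\cS_D$ as a bundle on $N$.
\end{notation}

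\begin{theorem}\label{bott}
Let $D$ be an effective divisor of degree $n$.
\begin{enumerate}
\item[(a)] If $c\in\{1,2,3\}$, $n\equiv c\pmod2$ and $n\le2g-3$, then
$R\Gamma(N,\lambda^{-c}\otimes\cS_D)=0$.
\item[(b)] Let $n\le2g-2$ be even. If all multiplicities of $D$ are even,
then $R\Gamma(N,\cS_D)\simeq\bC[-n/2]$. Otherwise $R\Gamma(N,\cS_D)=0$.
\end{enumerate}
\end{theorem}

The two lemmas below are rank-$2$ instances of Teleman's quantization
theorem \cite{Te2} and of his Borel--Weil--Bott theory \cite{Te1}. We prove
them directly, the second by the method of Demazure \cite{De}.

\begin{lemma}\label{quantization}
If $c\in\{0,1,2\}$ and $c+\deg D<2g$, then restriction from $\cM_\Lambda$ to
$\cN$ does not change the cohomology of $F=\lambda^{-c}\otimes\cS_D$.
\end{lemma}

\begin{proof}
We obtain $\cM_\Lambda$ from $\cN$ by adding the Harder--Narasimhan strata
$\cZ_1,\cZ_3,\cZ_5,\dots$ one at a time. The stratum $\cZ_m$ classifies
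extensions $0\to A\to E\to B\to0$ with $B=\Lambda\otimes A^{-1}$ and
$\deg A-\deg B=m$. It is smooth, and its normal bundle $\nu$ has fiber
$H^1(C,A^{-1}\otimes B)$, of dimension $m+g-1$. It suffices to show that the
cohomology of $F$ with supports in each $\cZ_m$ vanishes. The only nonzero
local cohomology sheaf of $F$ along $\cZ_m$ has an exhaustive increasing
filtration with quotients
\[
G=F|_{\cZ_m}\otimes\det\nu\otimes\Sym^i\nu,\qquad i\ge0.
\]
So it suffices to show that $R\Gamma(\cZ_m,G)=0$.

Let $\Gm$ act on $A\oplus B$ with weights $1,-1$. At this point of $\cZ_m$,
the bundle $\cV_x$ has weights $\pm1$, $\lambda$ has weight $-m$, and $\nu$
has weight $-2$. The weights of $G$ are thus at most
\[
cm+\deg D-2(m+g-1)\le c+\deg D-2g<0.
\]
Let $A$ vary in an affine open subset $U$ of the Picard variety. Choose a
complex $P^0\to P^1$ of vector bundles on $U$ computing
$R\Gamma(C,A\otimes B^{-1})$. Over $U$, the stratum is
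$[P^1/(P^0\rtimes\Gm)]$, where $P^0$ acts by translations and $\Gm$ acts on
both $P^0$ and $P^1$ with weight $2$. The cohomology of $G$ over $U$ is
computed by the weight-zero part of the cochain complex
$\Gamma(P^1,G)\otimes_{\cO(U)}\cO(P^0)^{\otimes\bullet}$. Functions on $P^0$
and $P^1$ have weights $\le0$, and $G$ has negative weights along the zero
section of $P^1$. So all weights of this complex are negative, and its
weight-zero part vanishes.
\end{proof}

\begin{lemma}\label{reflection}
Let $c\ge0$ and write
$h(\Lambda',D)=R\Gamma(\cM_{\Lambda'},\lambda^{-c}\otimes\cS_D)$. If
$x\in C$ has multiplicity $j\ge0$ in $D$, then
\[
h(\Lambda',D)\simeq
\begin{cases}
h(\Lambda'(-x),D)&\text{if }j+c=0,\\
0&\text{if }j+c=1,\\
h(\Lambda'(-x),D+(c-2)x)[-1]&\text{if }j+c\ge2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Consider the stack of exact sequences
\begin{equation}\label{modification}
0\longrightarrow E'\longrightarrow E\longrightarrow\cO_x\otimes Q
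\longrightarrow0,
\end{equation}
where $E\in\cM_{\Lambda'}$ and $Q$ is a line. It is a $\bP^1$-bundle in two
ways. For the map $f$ that remembers $E$, the line bundle $Q$ is the
tautological quotient of $E_x$. For the map $f'$ that remembers
$E'\in\cM_{\Lambda'(-x)}$, it is isomorphic to the tautological subbundle
$E(-x)/E'(-x)$ of $E'_x$. By \eqref{modification},
$f^*\lambda\simeq f'^*\lambda\otimes Q^{-1}$. Since $E$ and $E'$ agree away
from $x$,
\[
f^*(\lambda^{-c}\otimes\cS_{D-jx})\otimes Q^j\simeq
f'^*(\lambda^{-c}\otimes\cS_{D-jx})\otimes Q^{j+c}.
\]
Take cohomology of both sides. On the left, $Rf_*Q^j=\Sym^j\cV_x$. On the
right, $Rf'_*Q^{j+c}$ is $\cO$, $0$ or $\Sym^{j+c-2}\cV_x[-1]$ in the three
cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bott}]
Since $\omega_N=\lambda^{-4}$, Serre duality reduces $c=3$ to $c=1$. In the
other cases, with $c=0$ in (b), Lemma~\ref{quantization} identifies the
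required cohomology with $h(\Lambda,D)$. We apply Lemma~\ref{reflection}
repeatedly.

If $c=2$, then $k$ applications show that $h(\Lambda,D)$ lies in degrees
$\ge k$. This holds for every $k$, so it vanishes. If $c=1$, each
application lowers the multiplicity of $x$ by one, until we reach the
vanishing case $j=0$.

If $c=0$, each application lowers a multiplicity by two. An odd multiplicity
leads to the vanishing case $j=1$. If there is none, we arrive at
$h(\Lambda(-D/2),0)[-n/2]$. The case $j+c=0$ identifies
$h(\Lambda(-D/2),0)$ with $h(\Lambda,0)=R\Gamma(N,\cO)$, which is $\bC$
because $N$ is Fano.
\end{proof}

The same correspondence gives the following fact, which goes back to
Narasimhan and Ramanan \cite{NR}.

\begin{lemma}\label{KS}
For every $x\in C$, the Kodaira--Spencer map
$T_xC\to\Ext^1_N(\cE_x,\cE_x)$ is nonzero.
\end{lemma}

\begin{proof}
Fix a stable bundle $E'$ with determinant $\Lambda(-x)$. Its line subbundles
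have negative degree, so every $E$ in \eqref{modification} is stable. On the
fiber $\bP^1$ of $f'$ over $E'$ we have $Q=\cO(-1)$. Twist
\eqref{modification} by $\cO_{\bP^1}(-1)$ and push it forward to $C$. This
gives $R^1\pr_{C*}(\cV(-1))\simeq\cO_x$. The top direct image commutes with
base change, so $\cV(-1)$ has $h^1=1$ both on $x\times\bP^1$ and on its
thickening $2x\times\bP^1$. If the first-order deformation of $\cE_x$ were
trivial, the second number would be twice the first.
\end{proof}

\section{Matched Threads}\label{matched}

We now deduce semiorthogonality from Theorem~\ref{bott} and finish the proof
of Theorem~\ref{main}.

\begin{theorem}\label{orthogonal}
Let $0\le a,b\le g-1$, $G\in D^b(C_a)$ and $G'\in D^b(C_b)$. For all levels
of the appropriate parity, the following hold.
\begin{enumerate}
\item[(a)] $\RHom(\Phi_a^{\ell+c}(G),\Phi_b^\ell(G'))=0$ if
$c\in\{1,2,3\}$ and $a+b\le2g-3$.
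\item[(b)] $\RHom(\Phi_a^\ell(G),\Phi_b^\ell(G'))=0$ if $a>b$.
\item[(c)] The functor $\Phi_a^\ell$ is fully faithful.
\end{enumerate}
\end{theorem}

Put $n=a+b$, with $b=a$ in part (c), and put $c=0$ in parts (b) and (c).
Let $K$ be the $S_n$-equivariant complex on $C^n$ obtained by pushing
forward $\theta^{-(n+c)/2}\otimes\hat\cE^{\boxtimes n}$ along $N$. Let
$\tau':C^n\to C_a\times C_b$ be the quotient map. Let $K_{a,b}$ be the
summand of $\tau'_*K$ on which $S_a$ acts by its sign character $\sgn_a$ and
$S_b$ acts trivially. By \eqref{dual},
\begin{equation}\label{hom}
\RHom(\Phi_a^{\ell+c}(G),\Phi_b^\ell(G'))\simeq
R\Gamma\bigl(K_{a,b}\otimes((G^\vee\otimes A_a)\boxtimes G')\bigr)[a].
\end{equation}
For skyscraper sheaves $G$ and $G'$, this is a derived fiber of $K_{a,b}$.

The derived fiber of $K$ at $(x_1,\dots,x_n)$ is
$R\Gamma(N,\lambda^{-c}\otimes\bigotimes_i\cV_{x_i})$. By the
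Clebsch--Gordan rule,
\begin{equation}\label{CG}
\bigotimes_i\cV_{x_i}\ \text{ is a direct sum of bundles }\ \cS_{D-2D'},
\quad\text{where }D=\sum_ix_i\text{ and }D'\ge0.
\end{equation}

A \emph{matching} $\sigma$ is a partition of $\{1,\dots,2m\}$ into pairs. Let
$Z_\sigma\simeq C^m$ be the subvariety of $C^{2m}$ on which paired
coordinates are equal.

\begin{lemma}\label{CM}
Let $c=0$ and $n=2m\le2g-2$. Then $K\simeq\cH[-m]$, where $\cH$ is a
Cohen--Macaulay sheaf of codimension $m$ supported on
$\bigcup_\sigma Z_\sigma$. Near a general point of $Z_\sigma$, the sheaf
$\cH$ is a line bundle on $Z_\sigma$, and the transposition of any pair of
$\sigma$ acts on it trivially.
\end{lemma}

\begin{proof}
By \eqref{CG} and Theorem~\ref{bott}(b), the derived fibers of $K$ lie in
degrees $[0,m]$ and vanish outside $\bigcup Z_\sigma$. So $K$ is locally a
complex of free modules $K^0\to\dots\to K^m$ that is exact outside
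codimension $m$. On a smooth variety, the acyclicity lemma
\cite[Lemme~I.1.8]{PS} says that such a complex has cohomology only at its
last term. Thus $K\simeq\cH[-m]$, and $\cH$ is Cohen--Macaulay because it
has projective dimension at most $m$. For the same reason, $K^\vee$ is a
sheaf.

Renumber the coordinates so that a general point of $Z_\sigma$ is
$z=(x_1,x_1,\dots,x_m,x_m)$ with distinct $x_i$. It lies on no other
$Z_{\sigma'}$. Put $Y=\bigotimes_i\cE_{x_i}$. The derived fiber of $K$ at
$z$ is
\[
\RHom(Y,Y)=R\Gamma\Bigl(N,\bigotimes_i(\cO\oplus\Sym^2\cV_{x_i})\Bigr).
\]
By Theorem~\ref{bott}(b), $\Hom(Y,Y)=\bC$ and
$\Ext^1(Y,Y)=\bigoplus_i\Ext^1(\cE_{x_i},\cE_{x_i})\simeq\bC^m$. A minimal
free model of $K$ at $z$ therefore starts with a map
$(f_1,\dots,f_m):\cO\to\cO^m$, and $K^\vee\simeq\cO/(f_1,\dots,f_m)$ near
$z$.

On the slice $(x_1,y_1,\dots,x_m,y_m)$ with the $x_i$ fixed, $K$ computes
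$\RHom(Y,\bigotimes_i\cE_{y_i})$. The derivative of $(f_1,\dots,f_m)$ along
this slice is the obstruction to extending $\mathrm{id}_Y$ to first order.
That is, it is the Kodaira--Spencer map
$\bigoplus_iT_{x_i}C\to\Ext^1(Y,Y)$. This map is the direct sum of the maps
of Lemma~\ref{KS}, so it is invertible. Hence the $f_i$ cut out a smooth
subvariety of codimension $m$, which must be $Z_\sigma$. Dualizing, we find
that $\cH$ is a line bundle on $Z_\sigma$ near $z$.

Its fiber at $z$ is
$\Ext^m(Y,Y)=H^m(N,\bigotimes_i\Sym^2\cV_{x_i})$, on which the
transpositions act trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orthogonal}]
In (a), all derived fibers of $K$ vanish by \eqref{CG} and
Theorem~\ref{bott}(a). So $K=0$, and \eqref{hom} applies.

In (b) and (c), the sheaf $\cH'=K_{a,b}[m]$ is a direct summand of
$\tau'_*\cH$. It is therefore zero or Cohen--Macaulay of codimension $m$,
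and its associated points are among the generic points of the subvarieties
$\tau'(Z_\sigma)$. Let $\eta$ be the generic point of $Z_\sigma$, and let
$S_\sigma\subset S_a\times S_b$ be the stabilizer of $\sigma$. By Frobenius
reciprocity,
\[
\cH'_{\tau'(\eta)}\simeq(\cH_\eta\otimes\sgn_a)^{S_\sigma}.
\]
By Lemma~\ref{CM}, this vanishes whenever $\sigma$ pairs two of the first
$a$ indices. If $a>b$, every matching does so. Then $\cH'=0$, which proves
(b).

Let $a=b=m$. The remaining matchings pair the first $m$ indices with the
last $m$. For each of them, $\tau'(Z_\sigma)$ is the diagonal
$\Delta\subset C_m\times C_m$, and $S_\sigma\simeq S_m$ is the Galois group
of $Z_\sigma\to\Delta$. By Galois descent, the generic stalk of $\cH'$ is a
one-dimensional vector space over $\bC(\Delta)$. As $\cH'$ has no other
associated points, it is annihilated by the ideal of $\Delta$. It is a
maximal Cohen--Macaulay sheaf of rank one on the smooth variety $\Delta$,
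hence a line bundle.

By \eqref{hom} and the Koszul resolution of $\Delta$, the skyscraper sheaves
of points $D,D'\in C_m$ satisfy
\[
\dim\Ext^i\bigl(\Phi_m^\ell(\cO_{\{D\}}),\Phi_m^\ell(\cO_{\{D'\}})\bigr)=
\begin{cases}
\binom mi&\text{if }D=D'\text{ and }0\le i\le m,\\
0&\text{otherwise.}
\end{cases}
\]
The Bondal--Orlov criterion \cite[Proposition~7.1]{Hu} asserts full
faithfulness when these groups vanish unless $D=D'$ and
$0\le i\le\dim C_m$, and equal $\bC$ for $D=D'$ and $i=0$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{orthogonal}(c), each block is an admissible subcategory
equivalent to the corresponding $D^b(C_n)$. Within a mega-block, decreasing
$k$ means increasing tensor exponent, so part (b) gives semiorthogonality
there. Blocks from different mega-blocks \eqref{four} have levels that
differ by $1$, $2$ or $3$, and their exponents sum to at most $2g-3$. They
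are semiorthogonal by part (a).

The blocks thus generate an admissible subcategory $\mathcal A$. If
$\RHom(Y,\mathcal A)=0$, then $Y^\vee$ kills the four mega-blocks, and $Y=0$
by Theorem~\ref{full}. Hence $\mathcal A=D^b(N)$.
\end{proof}

\begin{remark}
For $n\le g-1$, dualize the decomposition of $\cB_n^{-\ell}$ and use
\eqref{dual} and Corollary~\ref{pieces}(a). This decomposes $\cB_n^\ell$
into the images of $\bar\Phi_n^\ell,\bar\Phi_{n-2}^\ell,\dots$, in that
order. We recover the decomposition of each mega-block by sign bundles given
at the end of \cite{Tev}.
\end{remark}

\end{document}
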